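\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\pf}{\noindent{\it Proof:}\quad}
\newcommand{\eop}{\hfill$\square$\bigskip}

\begin{document}

\title{Hilbert-Kunz Functions of Generic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n$ and $d$, we compute the Hilbert-Kunz function of the generic
hypersurface of degree $d$ in $\mathbb{P}^n$ in every characteristic
$p>12(n+1)^3d$. It is given by the powers of an explicit $d\times d$ integer
matrix. In every odd characteristic, the same formula is a lower bound for all
hypersurfaces of that degree.

For $p$ in the stated range, it follows that the lower bound of Buchweitz and
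Chen is attained precisely when $d\geq 2\lfloor n/2\rfloor$. For cubics we
obtain a closed formula in each dimension, whose first two cases are their
formulas for elliptic curves and for Cayley's surface.
\end{abstract}

\section{Introduction}

Fix a field $k$ of odd characteristic $p$ and integers $n\geq 1$, $d\geq 2$.
Write $N=n+1$ and $S=k[x_0,\ldots,x_n]$. A nonzero form $f\in S$ of degree $d$
has the Hilbert-Kunz function
\[ HK_f(q)=\dim_k S/(f,x_0^q,\ldots,x_n^q),\qquad q=p^e, \]
which does not change when $k$ is enlarged. The function goes back to
E.~Kunz [7]. P.~Monsky [10] showed that $HK_f(q)/q^n$ has a limit, the
Hilbert-Kunz multiplicity of $f$.

Put $W=\{i\in\Z:-d/2\leq i<d/2\}$, and define integers $\gamma_q(i)$ by
\[ \sum_{i\in\Z}\gamma_q(i)z^i=
\big(z^{-(q-1)/2}+z^{-(q-3)/2}+\cdots+z^{(q-1)/2}\big)^N . \]
R.-O.~Buchweitz and Q.~Chen [1, \S2] proved that
\[ HK_f(q)\geq L(q):=\sum_{i\in W}\gamma_q(i), \]
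with equality iff multiplication by $f$ on $S/(x_0^q,\ldots,x_n^q)$ has maximal
rank in each degree. Moreover
\[ \lim_{q\to\infty}\frac{L(q)}{q^n}=d\beta_{n+1},\qquad
\beta_{n+1}=\frac1\pi\int_{-\infty}^{\infty}
\Big(\frac{\sin u}{u}\Big)^{n+1}du . \]
They established $HK_f=L$ for smooth plane cubics and for Cayley's cubic
surface, and deduced that for $n=2,3$ the multiplicity $d\beta_{n+1}$ occurs in
each degree $d\geq 2$. Work of H.~Camphire [2] and of C.~Miller, H.~Rahmati and
R.~R.G. [9] gives $HK_f=L$ for very general plane curves of even degree $d<p$.

Diagonal forms, quadrics among them, are covered by the algorithm of C.~Han and
P.~Monsky [6]; see [5] and [11] for the dependence on $p$. They need not behave
generically, though. The Fermat quartic surface in characteristic $5$ has
multiplicity $168/61$ by [6], whereas the generic value is $8/3$.

Here we treat generic forms of any degree in any number of variables. Let
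$M=(M_{ij})_{i,j\in W}$ be the $d\times d$ matrix, and $H$ the function, given by
\[ M_{ij}=\sum_{j'\equiv j\bmod d}\gamma_p(i-pj'),\qquad
H(p^e)=\sum_{i\in W}(M^e)_{i0}. \]

\begin{theorem}\label{th:major}
Let $q$ range over all powers of the odd prime $p$.
\begin{description}
\item[(1) (Thm.~\ref{th:lower} below)] Every form $f$ of degree $d$ satisfies
$HK_f(q)\geq H(q)$.
\item[(2) (Thm.~\ref{th:main} below)] If $p>12N^3d$ and $t\in k$ is
transcendental over $\F_p$, then
\[ f=\sum_{i=0}^n x_i^d+\Big(\sum_{i=0}^n t^{10N^2-2i}x_i\Big)^d \]
satisfies $HK_f(q)=H(q)$ for all $q$. So does the generic form of degree $d$.
\item[(3) (Thm.~\ref{th:compare} below)] If $d\geq2\lfloor n/2\rfloor$, then
$H(q)=L(q)$ for all $q$.
\item[(4) (Thm.~\ref{th:compare} below)] If $d<2\lfloor n/2\rfloor$, then
$H(q)/q^n$ tends to a rational number strictly larger than $d\beta_{n+1}$.
\end{description}
\end{theorem}

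Generic means that the coefficients are algebraically independent over $\F_p$.
For $p>12N^3d$ the theorem thus gives the least possible value of the
Hilbert-Kunz function at every $q$. For multiplicities, a bound on $p$ that does
not involve $d$ suffices: if $p>24N^4$, the least multiplicity in each degree is
rational, and it equals $d\beta_{n+1}$ iff $d\geq2\lfloor n/2\rfloor$. Below
that threshold it can depend on the characteristic. For instance, the generic
cubic threefold has multiplicity $(115p^2+45)/(64p^2+24)$ for large $p$.

We do not know whether the generic form has Hilbert-Kunz function $H$ in the
remaining odd characteristics. There we prove only (1), (3) and (4).

\section{Lower Bounds for Hilbert-Kunz Functions}

All modules are graded by $\frac12\Z$, bounded below, and finitely generated over
the coefficient ring in each degree. Following Han and Monsky [6], we study a
form through its Jordan blocks, keeping track of their degrees.

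A graded vector space with a nilpotent operator $T$ of degree $d$ is a direct sum
of {\em strings}. A string of length $r$ has a basis $u,Tu,\ldots,T^{r-1}u$ with
$u$ homogeneous and $T^ru=0$. Its {\em centre\/} is $\deg u+(r-1)d/2$. We call a
string
\begin{itemize}
\item {\em short\/} if its length is less than $p$,
\item {\em balanced\/} if its centre is $0$,
\item {\em central\/} if its centre has absolute value less than $d/2$.
\end{itemize}
On an $S$-module, $T$ is multiplication by $f$ unless we say otherwise.

For $b=(b_0,\ldots,b_n)$, the {\em box\/} $B(b)$ is the module
$S/(x_0^{b_0},\ldots,x_n^{b_n})$, shifted so that its degrees are symmetric about
$0$. For a graded $S$-module $E$, let $\Phi E=S\otimes_S E$ be its base change
along the Frobenius endomorphism, graded by
\[ \deg(g\otimes u)=\deg g+p\deg u-N(p-1)/2 . \]
If $u$ runs through a homogeneous $k$-basis of $E$, the elements $x^a\otimes u$
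with $0\leq a_i<p$ form a basis of $\Phi E$. The functor $\Phi$ is exact, and it
raises the entries of a matrix to the $p$-th power. In particular
$\Phi B(b)=B(pb)$ and $\Phi^ek=B(q,\ldots,q)$ for $q=p^e$. So $HK_f(q)$ is the
number of strings of $\Phi^ek$.

\begin{theorem}\label{th:lower}
Every form $f$ of degree $d$ satisfies $HK_f(q)\geq H(q)$. If all short strings
of $\Phi^ek$ are central for every $e\geq1$, then equality holds for all $q$.
\end{theorem}

\pf For $i\in W$, let $v_e(i)$ be the dimension of the part of $\Phi^ek/f\Phi^ek$
in degrees congruent to $i$ modulo $d$. Then $v_0$ is the unit vector at $0$, and
$HK_f(p^e)=\sum_iv_e(i)$. For $e\geq 1$ consider
\[ U=\Phi\big(\Phi^{e-1}k/f\Phi^{e-1}k\big)=\Phi^ek/f^p\Phi^ek . \]
Its strings have length at most $p$, and the short ones are those of $\Phi^ek$.
Exactly $v_e(i)$ of its strings have their degrees in $i+d\Z$. The basis
$x^a\otimes u$ shows that the part of $U$ with degrees in $i+pd\Z$ has dimension
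$(Mv_{e-1})(i)$. Each of the $v_e(i)$ strings contributes at most $1$ to this
dimension. Hence $v_e\geq Mv_{e-1}$ componentwise. As $M$ has nonnegative
entries, $v_e\geq M^ev_0$.

A string of length $p$ contributes exactly $1$. So does a central string: it
begins below $d/2$ and ends above $-d/2$, and therefore passes through the degree
$i$. Under the additional hypothesis we thus have $v_e=Mv_{e-1}$ for all
$e\geq1$. \eop

\begin{theorem}\label{th:compare}
One has $H(q)\geq L(q)$, and $c(n,d,p)=\lim H(q)/q^n$ exists and is rational.
Furthermore, the following statements are equivalent:
\begin{description}
\item[{\rm (i)}] $d\geq2\lfloor n/2\rfloor$.
\item[{\rm (ii)}] $H(q)=L(q)$ for all $q$.
\item[{\rm (iii)}] $c(n,d,p)=d\beta_{n+1}$.
\end{description}
\end{theorem}

\pf Each row of $M$ has sum $\sum_{j\in\Z}\gamma_p(i-pj)=p^n$, so $p^{-n}M$ is
the transition matrix of a Markov chain on $W$. If $j$ is the integer nearest to
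$i/p$, then $M_{ij}>0$. Thus $M_{00}>0$, and the state $0$ can be reached from
every state. The chain therefore has a unique stationary distribution $\varpi$.
It is rational, it is positive on all states that can be reached from $0$, and
every row of $p^{-ne}M^e$ tends to it. Hence $c(n,d,p)=d\varpi_0$.

We use two facts from [1, \S2]. The function $\gamma_q$ is even, and strictly
decreasing on $0\leq i\leq N(q-1)/2$. For fixed $i$, the quotient
$\gamma_q(i)/q^n$ tends to $\beta_{n+1}$, as one sees by comparing the limits of
$L(q)/q^n$ for consecutive values of $d$.

Let $g_e$ be the vector $(\gamma_{p^e}(i))_{i\in W}$, and write $\bar\jmath\in W$
for the residue of $j$ modulo $d$. Then $|\bar\jmath|\leq|j|$. From
$\gamma_{pq}(i)=\sum_j\gamma_p(i-pj)\gamma_q(j)$ we get, for $q=p^e$,
\begin{equation}\label{eq:diff}
(Mg_e-g_{e+1})(i)=\sum_{j\in\Z}\gamma_p(i-pj)
\big(\gamma_q(\bar\jmath)-\gamma_q(j)\big),
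\end{equation}
and all terms on the right are nonnegative. So $M^eg_0\geq g_e$ and $H\geq L$.

Set $m=\lfloor d/2\rfloor$, so that (i) says $N\leq2m+2$. The terms of
(\ref{eq:diff}) with $|j|\leq m$ vanish, because $|\bar\jmath|=|j|$ for them. If
(i) holds, so do the others, because then
\[ |i-pj|\geq(m+1)(p-1)+1>N(p-1)/2 . \]
Hence (i) implies (ii), which clearly implies (iii).

Now let $N\geq2m+3$. For $0\leq s\leq m$ we have $(s+1)(p-1)+1\leq N(p-1)/2$,
that is, $\gamma_p(-s+p(s+1))>0$. So the chain can pass through
$0,-1,\ldots,-m$, and $\varpi_{-m}>0$. Also, the term of (\ref{eq:diff}) with
$e=1$, $i=-m$, $j=-m-1$ is positive. The sequence $p^{-ne}\varpi\cdot g_e$ is
therefore nonincreasing and not constant. It starts at $\varpi_0$ and tends to
$\beta_{n+1}$. Thus $\varpi_0>\beta_{n+1}$, and (iii) fails. \eop

\noindent{\it Example:}\quad For $n=4$, $d=2$, $p=3$ one has $W=\{-1,0\}$ and
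$M=\left(\begin{smallmatrix}35&46\\30&51\end{smallmatrix}\right)$, with
eigenvalues $81$ and $5$. Hence $H(3^e)=\frac{23}{19}81^e-\frac4{19}5^e$, while
$2\beta_5=\frac{115}{96}<\frac{23}{19}$.

\section{Small Monomial Complete Intersections}

In this section the ground field is $\F=\F_p$, and $p>2Nd$. Boxes are modules
over $\F[\xi_0,\ldots,\xi_n]$, and $B(b)$ is called {\em small\/} if $0<b_i<d$
for all $i$. Put $\ell=\xi_0+\cdots+\xi_n$ and $h=\ell^d$.

Let $V_a$ denote the balanced string of length $a$ for an operator $T$ of some
fixed positive degree. On a tensor product the operator is
$T\otimes1+1\otimes T$. The first lemma is a graded version of well known rules,
compare [6].

\begin{lemma}\label{le:tensor}
Let $1\leq a_i\leq p$. Then $V_{a_0}\otimes\cdots\otimes V_{a_m}$ is a direct sum
of balanced short strings and of strings of length $p$. If $\sum(a_i-1)<p$, all
its strings are balanced. In particular,
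\[ V_a\otimes V_b\cong\bigoplus_{0\leq i<\min(a,b)}V_{a+b-1-2i}
\qquad\text{for } a+b-1\leq p. \]
\end{lemma}

\pf The $\F[T]$-module $V_2\otimes V_a$ is generated by two elements. The
operator $T^a$ sends its lowest basis vector to $a$ times the highest one. Hence
$V_2\otimes V_a\cong V_{a+1}\oplus V_{a-1}$ for $0<a<p$, while $V_2\otimes V_p$
consists of two strings of length $p$. This proves the first two claims for
tensor powers of $V_2$. It also shows that $V_a$ is a summand of
$V_2^{\otimes(a-1)}$ for $a\leq p$, so they hold in general. Finally, a sum of
balanced strings is determined by its Hilbert function. \eop

For a module $U$ with an operator $T$ of degree $d$, set
\[ \Sigma_r(U)=(\ker T\cap T^{r-1}U)/(\ker T\cap T^rU), \]
with all degrees lowered by $(r-1)d/2$. Over a field, this space has one basis
vector for each string of length $r$, placed at the centre of that string. Every
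operator that commutes with $T$ acts on it. For a box $B$ we form $\Sigma_r(B)$
with respect to $T=h$.

\begin{lemma}\label{le:model}
Let $V_r=\F[y]/(y^r)$ be balanced, with $\deg y=d$. Let $T=y+h$ act on
$V_r\otimes B$, where $B=B(b)$ and all $b_i\leq d$.
\begin{description}
\item[{\rm (i)}] If $r=p$, all strings have length $p$.
\item[{\rm (ii)}] If $r<p$, every string has length $p$ or is short and central,
and $\Sigma_1(V_r\otimes B)\cong\Sigma_r(B)$ as graded $\F[\xi]$-modules.
\end{description}
\end{lemma}

\pf We have $h^pB=0$, hence $T^p=0$. The substitution $y\mapsto-h$ identifies
the cokernel of $T$ with $B/h^rB$. For $r=p$ there are thus only $\dim B$
strings, which gives (i).

By Lemma \ref{le:tensor}, $B$ is a sum of balanced strings for $\ell$. Each of
them splits into strings for $h$, which begin less than $d$ above its bottom and
end less than $d$ below its top. These are central, of length at most $N$.
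Tensoring them with $V_r$ and applying Lemma \ref{le:tensor} again gives the
first part of (ii).

The kernel of $T$ consists of the elements
$\sum_{j<r}y^j\otimes(-h)^{r-1-j}u$ with $h^ru=0$. Such an element has the image
$r(-h)^{r-1}u$ in $B/h^rB$. As $r\neq0$ in $\F$, the image of $\ker T$ in the
cokernel of $T$ is $\Sigma_r(B)$. The gradings agree, since the generator of
$V_r$ has degree $-(r-1)d/2$. \eop

The modules $\Sigma_r(B)$ are in general not sums of boxes. We show next that
they are built from modules which degenerate to such sums. For $c\geq0$ let
\[ G_c=B/(0:_B\ell^c),\qquad\text{with degrees raised by }c/2 . \]
The projection $\pi:G_c\to G_{c+1}$ and the map $\iota:G_{c+1}\to G_c$ induced by
$\ell$ both have degree $1/2$.

\begin{lemma}\label{le:monad}
The complex
\[ Z_r(B):\qquad 0\to G_{rd}\xrightarrow{(\iota^d,\,\pi^d)}
G_{(r-1)d}\oplus G_{(r+1)d}\xrightarrow{\pi^d-\iota^d}G_{rd}\to0 \]
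has homology only in the middle, and that homology is $\Sigma_r(B)$.
\end{lemma}

\pf Identify $G_{jd}$ with $h^jB$, its degrees lowered by $jd/2$. Then $\iota^d$
is the inclusion and $\pi^d$ is the surjection given by $h$. So the complex is
exact at both ends. Its middle homology is
\[ \{u\in h^{r-1}B:hu\in h^{r+1}B\}/h^rB
=\big((\ker h\cap h^{r-1}B)+h^rB\big)/h^rB, \]
which is $\Sigma_r(B)$. \eop

The following statement is modelled on the $SL_2$-orbit theorem in several
variables [3], but the proof is elementary.

\begin{lemma}\label{le:weights}
Let $B$ be a small box. Each $G_c$ has a homogeneous basis whose members $u$
carry integer weights $w(u)$, with $|w(u)|\leq nN(d-2)/2$, such that the
following holds.
\begin{description}
\item[{\rm (i)}] The operator $\xi_i$ raises weights by at most $2i$. Let
$\hat\xi_i$ be its component that raises them by exactly $2i$. Under
$\hat\xi_0,\ldots,\hat\xi_n$, the graded space $G_c$ is a direct sum of small
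boxes, without degree shifts.
\item[{\rm (ii)}] The maps $\pi$ and $\iota$ raise weights by at most $n$.
\end{description}
\end{lemma}

\pf We use induction on $n$. For $n=0$, the module $G_c$ is $B(b_0-c)$ or zero,
and we take all weights to be $0$.

Let $n>0$ and $b=b_n$. Write $B',\ell',G'_c,\pi',\iota'$ for the objects formed
from $\xi_0,\ldots,\xi_{n-1}$. We may assume $c\leq N(d-2)$, as otherwise
$G_c=0$. Up to a shift,
\[ B=B'\otimes_{\F[z]}C,\qquad C=\F[z,\xi_n]/(\xi_n^b), \]
where $z$ acts on $B'$ as $\ell'$. The $\F[z]$-module $C$ is free, and every
homogeneous basis of it has the degrees $0,\ldots,b-1$. Choose such bases in
source and target so that the injective map $(z+\xi_n)^c:C\to C$ becomes
diagonal. Let $z^{c_j}$ be the entry that belongs to the source vector of degree
$j$.

The cokernel of this map is $V_b\otimes V_c$ up to a shift. By Lemma
\ref{le:tensor}, it has generators in the degrees $i<\min(b,c)$, and the
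corresponding relations lie in the degrees $b+c-1-i$. Therefore
\[ c_j=0\quad\text{for }j<b-c,\qquad c_j=c-b+1+2j>0\quad\text{for }j\geq b-c . \]
So, as a module over $\F[\xi_0,\ldots,\xi_{n-1}]$,
\[ G_c=\bigoplus_{j=0}^{b-1}G'_{c_j}, \]
where the degrees of the $j$-th summand are raised by
$\mu_j=j-(b-1)/2+(c-c_j)/2$. This number is $j-(b-c-1)/2$ for $j<b-c$, and it is
$0$ otherwise. Give the $j$-th summand the basis provided by induction, and add
$2n\mu_j$ to its weights. As $|\mu_j|\leq(d-2)/2$, the weights obey the stated
bound.

The maps $\xi_n$, $\pi$, $\iota$ are induced by the endomorphisms $\xi_n$, $1$,
$z+\xi_n$ of $C$. Each of their components $G'_a\to G'_{a'}$ is thus induced by a
scalar multiple of some $z^s$. If the scalar is nonzero, then $s+a'\geq a$,
because the construction also works with $\F[z]/(z^\nu)$ in place of $B'$ for
every $\nu$. The component is then a multiple of
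$(\iota')^s(\pi')^{s+a'-a}$, a composite of $m=2s+a'-a$ maps $\iota',\pi'$.

Let $\delta\in\{1,\frac12\}$ be the degree of the whole map. Its component from
summand $j$ to summand $j'$ satisfies $m/2+\mu_{j'}-\mu_j=\delta$. By induction,
it raises weights by at most
\[ m(n-1)+2n(\mu_{j'}-\mu_j)=2n\delta-m . \]
This proves (ii) and the bound for $\xi_n$. It also shows that $\hat\xi_n$
consists of the components with $m=0$. These have $c_j=c_{j'}$ and
$\mu_{j'}=\mu_j+1$, so they are scalar maps $G'_0\to G'_0$ with $j'=j+1<b-c$.
None of these scalars is zero, as one sees on replacing $B'$ by $\F$, when $G_c$
becomes $\F[\xi_n]/(\xi_n^{b-c})$.

The $\hat\xi_i$ with $i<n$ act on each summand separately. Hence the summands
with $j<b-c$ together form $G'_0\otimes B(b-c)$, and each other summand forms
$G'_{c_j}\otimes B(1)$. Now (i) follows by induction. \eop

\section{Generic Hypersurfaces in Large Characteristic}

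We now show that the bound of Theorem \ref{th:lower} is attained.

\begin{theorem}\label{th:main}
Let $p>12N^3d$, let $t\in k$ be transcendental over $\F_p$, and let
\[ f=\sum_{i=0}^nx_i^d+\Big(\sum_{i=0}^nt^{10N^2-2i}x_i\Big)^d . \]
For every $e\geq1$, all short strings of $\Phi^ek$ are central. Consequently
$HK_f(q)=H(q)$ for all $q=p^e$, and the same is true of the generic form of
degree $d$.
\end{theorem}

\begin{corollary}
Let $p>24N^4$, and suppose that $k$ is not algebraic over $\F_p$. For every
$d\geq2$, the least Hilbert-Kunz multiplicity of a hypersurface of degree $d$ in
$\mathbb{P}^n_k$ is the rational number $c(n,d,p)$. It equals $d\beta_{n+1}$ iff
$d\geq2\lfloor n/2\rfloor$.
\end{corollary}

\pf By Theorems \ref{th:lower} and \ref{th:compare}, it suffices to find one form
with that multiplicity. For $d<2N$, Theorem \ref{th:main} provides it. Any larger
$d$ is a sum of integers $d_j$ with $N\leq d_j<2N$, and in degree $d_j$ we have a
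form of multiplicity $d_j\beta_{n+1}$. As in [1], the product of these forms has
multiplicity $d\beta_{n+1}$, because the multiplicity is additive [10]. \eop

\noindent{\it Remark 1.}\quad For $d\geq2\lfloor n/2\rfloor$ and $p>12N^3d$, the
generic form is thus of maximal rank at every power of $p$. This assertion needs
some restriction on $p$. By a result of Monsky, it fails for plane cubics in
characteristic $2$; see [1, Theorem 1(4)]. We have not tried to optimize the
constant $12N^3d$.
\bigskip

Section 4.1 collects what we need about matrix factorizations. In section 4.2 we
view $f$ as a $t$-adic deformation of the Fermat form and apply $\Phi$ one step
at a time. Between two steps we change the lattice, in the spirit of Langton's
semistable reduction [8], so that boxes reappear modulo $t$. The next application
of $\Phi$ turns the error $t$ into $t^p$, and this keeps errors from
accumulating.

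\subsection{Matrix Factorizations}

The notions below are due to D.~Eisenbud [4]. Let $A$ be a field or the ring
$\cO=\F[[t]]$, and let $g\in A[z_0,\ldots,z_n]$ be a nonzero form of degree
$\delta$. A {\em factorization\/} of $g$ is a graded free $A[z]$-module
$P=P^+\oplus P^-$ of finite rank, with an endomorphism $D$ of degree $\delta/2$
that interchanges the two summands and satisfies $D^2=g$. Put
$\cok P=P^+/DP^-$.

A factorization is {\em trivial\/} if it is a direct sum of shifted copies of the
rank one factorizations $(1,g)$ and $(g,1)$. Its cokernel is then free over
$A[z]/(g)$. A factorization is trivial iff its identity map is null-homotopic.
Indeed, $Ds+sD=1$ forces a unit entry in $D$, and a unit entry splits off a
summand of rank one. It follows that a short exact sequence of factorizations
splits if its first or last term is trivial.

Let $E$ be a graded $A[z]/(g)$-module that is finite and free over $A$, and let
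$Z_i$ be the action of $z_i$ on $E$. Choose forms $g_i$ with
$g(z)-g(z')=\sum(z_i-z_i')g_i(z,z')$. Let $\Lambda$ be the exterior algebra on
odd generators $\varepsilon_0,\ldots,\varepsilon_n$ of degree $1-\delta/2$. Then
\[ P_g(E)=A[z]\otimes_A\Lambda\otimes_AE,\qquad
D=\sum_i(z_i-Z_i)\frac{\partial}{\partial\varepsilon_i}
+\sum_ig_i(z,Z)\,\varepsilon_i \]
is a factorization of $g$. If $E$ is a bounded complex of such modules whose
differential has degree $\delta/2$, we add that differential to $D$, with the
usual rules for parities and signs. The functor $P_g$ is exact, and it takes a
complex $E'\stackrel{\sim}{\to}E''$ to a trivial factorization.

For $0<b<\delta$, let $[b]$ be the factorization of $z^\delta$ with basis
$v^+,v^-$, where
\[ Dv^-=z^bv^+,\quad Dv^+=z^{\delta-b}v^-,\quad
\deg v^+=-\tfrac{b-1}2,\quad\deg v^-=-\tfrac{\delta-b-1}2 . \]
For a tuple $b$, put $[b]=[b_0]\otimes\cdots\otimes[b_n]$. This is a
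factorization of $\sum z_i^\delta$. A direct sum of factorizations $[b]$ and a
trivial one is called {\em standard}. Interchanging $P^+$ and $P^-$ preserves
this class, because it amounts to replacing $b_0$ by $\delta-b_0$.

\begin{lemma}\label{le:mf}
Let $A$ be a field of characteristic $p$.
\begin{description}
\item[{\rm (i)}] Let $g=\sum z_i^\delta$ and
$g_i=(z_i^\delta-z_i'^{\,\delta})/(z_i-z_i')$. If $0<b_i<\delta$ for all $i$,
then $P_g(B(b))$ is the direct sum of $[b]$ and a trivial factorization.
\item[{\rm (ii)}] Let $\delta=p$. The strings of $\sum z_i$ on $\cok[b]$ have
length $p$, apart from finitely many short ones, which are balanced.
\item[{\rm (iii)}] Let $E$ be a finite dimensional graded $S/(f)$-module. Then
$\Phi E$ and $\Phi\cok P_f(E)$ have the same short strings, and
$\Sigma_1(\Phi E)\cong\Sigma_1(\Phi\cok P_f(E))$ as graded $S$-modules.
\end{description}
\end{lemma}

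\pf (i)\quad In one variable, $P_g(B(b))$ has the cokernel $B(b)$, and the claim
follows from the Smith normal form. In general, $P_g(B(b))$ is the tensor product
of these factorizations, and a tensor product with a trivial factor is trivial.

For the other parts we make two observations. First, the first sum in $D$ is the
Koszul resolution $F_\bullet$ of $E$ over $A[z]$, and the second sum is a
homotopy for $g$ whose square is zero. By the theorem of Shamash [12], see also
[4, \S7], the modules $\bigoplus_{j\geq0}F_{i-2j}/gF_{i-2j}$, $i\geq 0$, with the
differential $D$, form a free resolution of $E$ over $A[z]/(g)$. So for large $m$
the module $\cok P_g(E)$ is a $2m$-th syzygy of $E$, with degrees lowered by
$m\delta$.

Second, consider graded $A[T]/(T^p)$-modules modulo the maps that factor through
free modules. In this category the second syzygy functor is naturally isomorphic
to the functor that raises degrees by $p\deg T$. The short strings and the
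functor $\Sigma_1$ are defined on this category, as free modules contribute to
neither.

Part (ii) now follows from (i) and Lemma \ref{le:tensor}. Here $T=\sum z_i$ and
$g=T^p$, and $A[z]/(g)$ is free over $A[T]/(T^p)$.

For (iii), apply $\Phi$ to the resolution of $E$. The result resolves $\Phi E$ by
free $S/(f^p)$-modules, and these are free over $k[T]/(T^p)$. Its $2m$-th syzygy
is $\Phi\cok P_f(E)$, with degrees raised by $mpd$. The resulting isomorphism on
$\Sigma_1$ is $S$-linear by naturality, because $S$ acts on the whole
resolution. \eop

\subsection{Admissible Modules}

From now on $p>12N^3d$. Strings are unaffected by field extensions, so we may
take $k=\F((t))$. Set
\[ \omega=10N^2,\qquad\alpha=4N^2d,\qquad\xi_i=t^{-2i}x_i, \]
so that $\cO[x]\subset\cO[\xi]\subset S$. The form in Theorem \ref{th:main} is
\[ f=f_0+t^{\omega d}(\xi_0+\cdots+\xi_n)^d,\qquad
f_0=\sum_ix_i^d=\sum_it^{2id}\xi_i^d . \]
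It lies in $\cO[x]$, and it is congruent to $f_0$ modulo $t\cO[x]$.

We call a finite dimensional graded $S/(f)$-module $E$ {\em admissible\/} if it
contains a graded $\cO$-lattice $E_\cO$, stable under the $\xi_i$, with an
isomorphism of graded $\cO[\xi]$-modules
\[ E_\cO/t^\alpha E_\cO\cong(\cO/t^\alpha)\otimes_\F\bar E , \]
where $\bar E$ is a finite direct sum of modules $\Sigma_r(B)$ for small boxes
$B$. The module $k$ is admissible, since $\F=\Sigma_1(B(1,\ldots,1))$.

\begin{lemma}\label{le:lattice}
If $E$ is admissible, there is a factorization $Q$ of $f$ over $\cO[x]$ such that
$Q/tQ$ is standard and $k\otimes_\cO Q$ is the direct sum of $P_f(E)$ and a
trivial factorization.
\end{lemma}

\pf We start over $\cO[\xi]$, with the $\xi_i$ as the variables $z_i$. For $f_0$
take $g_i=t^{2id}(\xi_i^d-\xi_i'^{\,d})/(\xi_i-\xi_i')$. For $f$ take forms $g_i$
that are congruent to these modulo $t^{\omega d}$. Lifting a basis of $\bar E$ to
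$E_\cO$ identifies $P_f(E_\cO)$ and $P_{f_0}(\cO\otimes\bar E)$ as graded
modules, and their differentials then agree modulo $t^\alpha$.

Let $Z=(Z^{-1}\to Z^0\to Z^1)$, with differential $\partial$, be the direct sum
of the complexes $Z_r(B)$ that belong to the summands of $\bar E$. It is
annihilated by all $\xi_i^d$. By Lemma \ref{le:monad}, the filtration
\[ 0\subset(Z^{-1}\to\partial Z^{-1})\subset(Z^{-1}\to\ker\partial|_{Z^0})
\subset Z \]
has the middle quotient $\bar E$, and the two other quotients are of the form
$E'\stackrel{\sim}{\to}E''$. Hence $P_{f_0}(\cO\otimes Z)$ is the direct sum of
$P_{f_0}(\cO\otimes\bar E)$ and a trivial factorization. On the first summand,
replace the differential by that of $P_f(E_\cO)$. On the second, replace the
entries $f_0$ by $f$. We find that the direct sum of $P_f(E_\cO)$ and a trivial
factorization is isomorphic to
\[ \big(\cO[\xi]\otimes\Lambda\otimes Z,\;D_Z+t^\alpha D'\big). \]
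Here $D_Z$ is the differential of $P_{f_0}(\cO\otimes Z)$, and $D'$ is
$\cO[\xi]$-linear of degree $d/2$.

Give each $Z^j$ the weighted basis from Lemma \ref{le:weights}. Let $Q$ be the
$\cO[x]$-module with the basis
\[ t^\nu\varepsilon_I\otimes u,\qquad
\nu=\sum_{i\in I}2i+w(u)-j(nd+1), \]
where $I\subset\{0,\ldots,n\}$ and $u$ is a basis vector of $Z^j$. Rescaling
multiplies the matrix entry from a vector with exponent $\nu$ to one with
exponent $\nu'$ by $t^{\nu-\nu'}$. In the new basis, therefore,
\[ D_Z=\sum_i(x_i-X_i)\frac{\partial}{\partial\varepsilon_i}
+\sum_i\big(x_i^{d-1}+x_i^{d-2}X_i+\cdots+X_i^{d-1}\big)\varepsilon_i+\partial, \]
where $X_i$ is the matrix of $t^{2i}\xi_i$ in the basis $t^{w(u)}u$. By Lemma
\ref{le:weights}(i), $X_i$ has entries in $\cO$ and reduces to $\hat\xi_i$ modulo
$t$. By Lemma \ref{le:weights}(ii), $\partial$ raises weights by at most $nd$, so
its new matrix is divisible by $t$. Thus $D_Z$ preserves $Q$. Its reduction
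modulo $t$ is a direct sum of factorizations $P_{f_0}(B)$ with $B$ small, some of
them with reversed parity. It is standard by Lemma \ref{le:mf}(i).

It remains to see that $t^\alpha D'$ maps $Q$ into $tQ$. The exponents $\nu$ lie
in an interval of length $nN(d-1)+2nd+2$. The degrees of the basis vectors lie in
an interval of length $\frac32N(d-2)$. So the entries of $D'$ are forms in
$\cO[\xi]$ of degree at most $\frac12d+\frac32N(d-2)$. Since
$\xi_i\in t^{-2n}\cO[x]$, the total loss in the exponent of $t$ is at most
\[ nN(d-1)+2nd+2+nd+3nN(d-2)\;\leq\;4nNd+3nd\;<\;\alpha , \]
as required. \eop

\begin{theorem}\label{th:step}
If $E$ is admissible, then all short strings of $\Phi E$ are central, and
$\Sigma_1(\Phi E)$ is again admissible.
\end{theorem}

\pf Take $Q$ from Lemma \ref{le:lattice}. By Lemma \ref{le:mf}(iii), and because
trivial summands contribute only strings of length $p$, we may replace $\Phi E$
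by
\[ U=\Phi\cok(k\otimes Q)=\cok\Phi(k\otimes Q). \]
Lift a standard basis of $Q/tQ$ to $Q$, and let $(P,D_0)$ be the factorization
$\Phi(Q/tQ)$ of $f_0^p$ over $\F[x]$. Then $\Phi(k\otimes Q)$ is the module
$k\otimes_\F P$ with a differential
\[ D=D_0+t^pD_1, \]
where $D_1$ has entries in $\cO[x]$.
\medskip

{\it Step 1: Splitting $P$ over $\F[y]$, where $y_i=x_i^d$.}\quad
In one variable, $\Phi[b]$ is the factorization $[pb]$ of $x^{pd}$. Write
$pb=\kappa d+s$ with $0\leq s<d$. As $0<b<d<p$, we have $s\neq0$ and
$0<\kappa<p-1$. Over $\F[y]$, the factorization $[pb]$ is the direct sum of two
families of pieces, with the bases
\begin{align*}
&(x^jv^+,\;x^{d-s+j}v^-), && 0\leq j<s, && \mu=j-\tfrac{s-1}2,\\
&(x^{s+j}v^+,\;x^jv^-), && 0\leq j<d-s, && \mu=j-\tfrac{d-s-1}2 .
\end{align*}
We label each piece by the number $\mu$ shown. A piece of the first family is the
factorization $[\kappa+1]$ of $y^p$, with degrees multiplied by $d$ and then
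raised by $\mu$. A piece of the second family is obtained in the same way from
$[\kappa]$. Multiplication by $x$ maps each piece isomorphically onto the next
one of its family. The last piece of either family is mapped into the first piece
of the other, and this lowers $\mu$ by $d/2-1$.

Taking tensor products splits each nontrivial summand of $P$ into pieces, with
labels $\mu=(\mu_0,\ldots,\mu_n)$. A trivial summand splits into trivial
factorizations over $\F[y]$, one for each monomial $x^j$ with $0\leq j_i<d$.
These we label by $\mu_i=j_i-(d-1)/2$. Altogether $P=\bigoplus_\mu P_\mu$ with
$|\mu_i|\leq(d-1)/2$, and $D_0$ and the $y_i$ preserve each $P_\mu$. Moreover
\[ x_i=\bar\xi_i+\eta_i , \]
where $\bar\xi_i$ raises $\mu_i$ by $1$, $\eta_i$ lowers $\mu_i$ by at least
$d/2-1$, and neither changes the other labels. With the operators $D_0$, $y_i$,
$\bar\xi_i$, the module $P$ is a finite direct sum of terms of two kinds. The
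first kind is $[\kappa]\otimes B$, with $0<\kappa_i<p$ and $B$ a small box. The
second is a trivial factorization tensored with $B(d,\ldots,d)$.

Let $\bar T=\sum y_i+(\sum\bar\xi_i)^d$ act on $\bar U=\cok(P,D_0)$. By Lemma
\ref{le:mf}(ii), applied to $y=\sum y_i$, and Lemma \ref{le:model}, the module
$\bar U$ has the following properties.
\begin{description}
\item[{\rm (a)}] Each string of $\bar U$ has length $p$ or is short and central.
\item[{\rm (b)}] Under the $\bar\xi_i$, the module $\Sigma_1(\bar U)$ is a finite
direct sum of modules $\Sigma_r(B)$ with $B$ small.
\end{description}

{\it Step 2: A lattice in $U$.}\quad
Put $\lambda_i=t^{\omega-2i}$ and $\zeta_i=\lambda_ix_i=t^\omega\xi_i$, so that
\[ f=\sum y_i+\Big(\sum\zeta_i\Big)^d . \]
The exponents $\omega-2i$ are even, so $\lambda^\mu=\prod\lambda_i^{\mu_i}$ is an
integral power of $t$. Consider the lattice
\[ \mathcal{L}=\bigoplus_\mu\lambda^\mu\cO\otimes P_\mu\subset k\otimes P, \]
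and identify it with $\cO\otimes P$. This multiplies the component of an operator
from $P_\mu$ to $P_{\mu'}$ by $\lambda^{\mu-\mu'}$. So $D_0$ and the $y_i$ are
unchanged. The operator $\zeta_i$ becomes $\bar\xi_i$ plus a multiple of
$\lambda_i^{d/2}$, and $(\omega-2i)d/2\geq\alpha$. The operator $t^pD_1$ remains
divisible by $t^\alpha$, because
\[ p-N(d-1)\omega>2N^3d\geq\alpha . \]
Hence $D$, $f$, $\zeta_i$ preserve $\mathcal{L}$, and modulo $t^\alpha$ they
equal $D_0$, $\bar T$, $\bar\xi_i$.

As $D_0$ is injective, $U_\cO=\mathcal{L}^+/D\mathcal{L}^-$ is $\cO$-free in each
degree. It is therefore a lattice in $U$, and
\begin{equation}\label{eq:cong}
U_\cO/t^\alpha U_\cO\cong(\cO/t^\alpha)\otimes\bar U ,
\end{equation}
with $T=f$ and $\zeta_i$ corresponding to $\bar T$ and $\bar\xi_i$. Note that
$T^p=0$ on $U_\cO$, since $f^p=D^2$.
\medskip

{\it Step 3: Lifting the strings.}\quad
Decompose $\bar U$ into strings. Let $\bar u$ generate one of them, of length
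$r<p$, and let $s=\deg\bar u$. We claim that
\[ \bar U_s\xrightarrow{\bar T^r}\bar U_{s+rd}
\xrightarrow{\bar T^{p-r}}\bar U_{s+pd} \]
is exact. This is clear on strings of length $p$. On a short string it can fail
only if that string meets the degree $s+rd$ and misses the degree $s$. The string
would then begin and end at least $d$ higher than the string of $\bar u$. This is
impossible, as both are central by (a).

The corresponding maps on $U_\cO$ form a complex of finite free $\cO$-modules
that is exact modulo $t$. Hence $T^r$ has the same rank on $U_s$ as $\bar T^r$ has
on $\bar U_s$, and its nonzero elementary divisors are units. So $1\otimes\bar u$
lifts under (\ref{eq:cong}) to a homogeneous $u\in U_\cO$ with $T^ru=0$. Lift the
generators of the strings of length $p$ arbitrarily in their degrees. These lifts
define a map of graded $\cO[T]$-modules
\[ \cO\otimes\bar U\longrightarrow U_\cO \]
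that reduces to (\ref{eq:cong}). It is bijective by Nakayama's lemma, applied in
each degree.

Thus $U$ has the same strings as $\bar U$, and its short strings are central.
Furthermore, the formation of $\Sigma_1(U_\cO)$ commutes with inverting $t$ and
with reducing modulo $t^\alpha$. So $\Sigma_1(U_\cO)$ is a lattice in
$\Sigma_1(U)$, on which the $\zeta_i$ act modulo $t^\alpha$ as the $\bar\xi_i$ act
on $(\cO/t^\alpha)\otimes\Sigma_1(\bar U)$. Multiply its component of degree $j$
by $t^{-\omega j}$. On the new lattice, $\xi_i=t^{-\omega}\zeta_i$ has the matrix
that $\zeta_i$ had on the old one. As $f$ annihilates $\Sigma_1(U)$, this module
is admissible by (b). \eop

We can now give the {\it Proof of Theorem \ref{th:main}:}

Put $E_0=k$ and $E_{j+1}=\Sigma_1(\Phi E_j)$. By Theorem \ref{th:step}, each
$E_j$ is admissible, and all short strings of $\Phi E_j$ are central.

Let $E$ be any finite dimensional graded $S$-module, let $m\geq1$, and put
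$q=p^m$. Since $\Phi$ is exact,
\[ \Phi^m\Sigma_1(E)\cong\ker T^q/(\ker T^q\cap\operatorname{im}T^q), \]
where kernel and image are taken in $\Phi^mE$. The right hand side can be formed
string by string, and it leaves strings of length at most $q$ unchanged. So every
short string of $\Phi^mE$ occurs, in the same degrees, in $\Phi^m\Sigma_1(E)$.

Apply this in turn to $E=\Phi E_0,\Phi E_1,\ldots,\Phi E_{e-2}$. A short string
of $\Phi^ek=\Phi^eE_0$ then occurs in $\Phi^{e-1}E_1$, in $\Phi^{e-2}E_2$, and
finally in $\Phi E_{e-1}$. It is therefore central, and Theorem \ref{th:lower}
gives $HK_f=H$.

Ranks of matrices cannot increase under specialization. So the Hilbert-Kunz
function of the generic form is at most $HK_f$, and it is at least $H$ by Theorem
\ref{th:lower}. \eop

\section{Cubic Hypersurfaces}

For $d=3$ we have $W=\{-1,0,1\}$, and $H$ can be written in closed form.

\begin{theorem}\label{th:cubic}
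Let $d=3$, and put
\[ \rho=M_{00}-M_{10}=\sum_{j\in\Z}\big(\gamma_p(3pj)-\gamma_p(3pj+1)\big),
\qquad c=\frac{3M_{10}}{p^n-\rho}. \]
In odd characteristic $p$, every cubic form $f$ in $n+1$ variables satisfies
\[ HK_f(p^e)\geq c\,p^{ne}-(c-1)\rho^e\qquad\text{for all }e\geq0 . \]
If $p>36(n+1)^3$, the generic cubic attains this bound for all $e$.
\end{theorem}

\pf Since $M_{-i,-j}=M_{ij}$, the matrix $M$ preserves the plane of vectors $v$
with $v(-1)=v(1)$, and this plane contains $v_0$. The rows of $M$ have sum $p^n$.
In the coordinates $v(0),v(1)$, the matrix therefore acts as
\[ \begin{pmatrix}M_{00}&p^n-M_{00}\\M_{10}&p^n-M_{10}\end{pmatrix}. \]
Its eigenvalues are $p^n$ and $\rho$, and they are distinct because $M_{10}>0$.
So $H(p^e)$ is a linear combination of $p^{ne}$ and $\rho^e$. The coefficients
are determined by $H(1)=1$ and $H(p)=M_{00}+2M_{10}=\rho+3M_{10}$. Now apply
Theorems \ref{th:lower} and \ref{th:main}. \eop

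\noindent{\it Example:}\quad For $n\leq5$ one has $M_{00}=\gamma_p(0)$ and
$M_{10}=\gamma_p(1)$. Expanding the defining product gives the following table.
\[ \renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|c|}\hline
n&\gamma_p(0)&\rho&c&3\beta_{n+1}\\ \hline
2&\frac{3p^2+1}{4}&1&\frac94&\frac94\\ \hline
3&\frac{2p^3+p}{3}&p&2&2\\ \hline
4&\frac{115p^4+50p^2+27}{192}&\frac{5p^2+3}{8}&
\frac{115p^2+45}{64p^2+24}&\frac{115}{64}\\ \hline
5&\frac{11p^5+5p^3+4p}{20}&\frac{p^3+p}{2}&
\frac{33p^2+18}{20p^2+10}&\frac{33}{20}\\ \hline
\end{array} \]
The first two rows yield $\frac94q^2-\frac54$ and $2q^3-q$, the functions found
in [1] for elliptic curves and for Cayley's surface.
\bigskip

\noindent{\it Remark 2.}\quad The last two rows show that two features of curves
and surfaces are lost in higher dimension. For cubic threefolds and fourfolds,
the least Hilbert-Kunz multiplicity depends on the characteristic, and for large
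$p$ the generic Hilbert-Kunz function is not a polynomial in $q$.

\end{document}
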